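\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
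\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}
\title{Prismatic $F$-crystals with partial Frobenii\\ and crystalline lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattices in crystalline (resp.\ semistable) representations of a product of
Galois groups of $p$-adic fields are shown to be equivalent to reflexive
prismatic (resp.\ log prismatic) $F$-crystals with partial Frobenii. In
particular, they have multivariable Breuil--Kisin modules. These modules are
free up to isogeny, but not free in general. We determine their largest
possible projective dimension in terms of the ramification indices and the
Hodge--Tate weights.
\end{abstract}

\section{Introduction}

A lattice in a crystalline representation of the Galois group of a $p$-adic
field is determined by its Breuil--Kisin module \cite{Ki}. Bhatt and Scholze
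\cite{BS} proved that such lattices are the same as prismatic $F$-crystals in
vector bundles. Our aim is to find the corresponding classification for a
product of Galois groups. The literal analogue is false, so we also determine
exactly when and by how much it fails.

Let $\Delta$ be a finite set. For $\alpha\in\Delta$ let $K_\alpha$ be a finite
extension of $\Qp$ with residue field $k_\alpha$, ramification index
$e_\alpha$ and absolute Galois group $G_\alpha$, and let
$E_\alpha\in W(k_\alpha)[u_\alpha]$ be the Eisenstein polynomial of a
uniformizer. Put
\[
G_\Delta:=\prod_{\alpha\in\Delta}G_\alpha,\qquad
\fS_\Delta:=\Bigl(\bigotimes_{\alpha\in\Delta,\,\Zp}W(k_\alpha)\Bigr)
[[u_\alpha\mid\alpha\in\Delta]] .
\]
The partial Frobenius $\varphi_\alpha$ acts as the Frobenius on $W(k_\alpha)$,
sends $u_\alpha$ to $u_\alpha^p$, and fixes the other factors and variables.
We call a representation of $G_\Delta$ crystalline (resp.\ semistable) if its
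restriction to every $G_\alpha$ is. After a twist we may assume that all its
Hodge--Tate weights are $\le0$, the cyclotomic character having weight $1$.

Our main result (Thm.\ \ref{main}) is an equivalence $T\mapsto\bM(T)$ from
such crystalline (resp.\ semistable) $\Zp$-lattices to the prismatic (resp.\
log prismatic) $F$-crystals with partial Frobenii whose underlying
$\fS_\Delta$-module is \emph{reflexive}. Suppose that the weights of
$T|_{G_\alpha}$ lie in an interval of length $h_\alpha$, and let $m$ be the
number of $\alpha$ with $e_\alpha h_\alpha\ge p-1$. We show that
\[
\pd_{\fS_\Delta}\bM(T)\le\max(m-1,0),
\]
and that equality is attained for every choice of the fields $K_\alpha$ and
the integers $h_\alpha$ (Thm.\ \ref{pdim}). So vector bundles classify all
lattices in a given range of weights if and only if $m\le1$. For example, take
two copies of $\Qp$ with cyclotomic characters $\chi_1,\chi_2$. The pairs in
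$\chi_1^{1-p}\oplus\chi_2^{1-p}$ with sum divisible by $p$ form a lattice
whose module is the second syzygy of the residue field of $\Zp[[u_1,u_2]]$. On
the other hand, every crystalline or semistable representation contains some
lattice whose module is free (Thm.\ \ref{isogeny}).

The proof removes one variable at a time. To trivialize $\varphi_\alpha$ we
reduce modulo powers of the other variables and pass to the limit. This is the
technique of Dee \cite{Dee} for families and of Z\'abr\'adi \cite[\S3.2]{Za}
for partial Frobenii. The result is a crystal in the remaining variables with
an action of $G_\alpha$. By induction its endomorphism ring is finite over
$\Zp$, so $G_\alpha$ acts through a $\Zp$-order $A$. The main step is to
rebuild the original crystal from this action and the one-variable crystal of
the dual of $A$. Freeness then becomes a question about the projectivity of a
single module over $W(k_\alpha)[[u_\alpha]]\otimes A$. The reduction to finite
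algebras is an integral form of Deligne's description of tensor products of
abelian categories \cite[\S5]{De}.

Arbitrary $p$-adic representations of $G_\Delta$ are classified by
multivariable $(\varphi,\Gamma)$-modules \cite{Za,CKZ}. Their de Rham theory
is due to Brinon, Chiarellotto and Mazzari \cite{BCM}, and Poyeton and Vanni
\cite{PV} introduced crystalline and semistable period rings. The closest work
to ours is that of Anderlik \cite{An}, who extends the analytic half of
Kisin's theory by relating filtered $(\varphi,N)$-modules to modules over the
open polydisc. As far as we know, neither modules over $\fS_\Delta$ nor a
classification of crystalline lattices were available for $|\Delta|>1$. One
may view Thm.\ \ref{main} as a form of Drinfeld's lemma; for $F$-isocrystals
in characteristic $p$ see \cite{KX}. Our non-free examples rest on the known
failure of exactness of Kisin's functor \cite{Li}. They resemble the examples
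of Du, Liu, Moon and Shimizu \cite{DLMS} for crystalline local systems on a
base of positive dimension.

\section{Algebraic properties of $F$-crystals with partial Frobenii}

\subsection{The one-variable theory}

Let $K/\Qp$ be finite, with $k$, $e$, $E$ as above and uniformizer $\pi$. Put
$R:=W(k)[[u]]$. Choose a system $\pi^\flat$ of $p$-power roots of $\pi$, and
let $K_\infty$ be the extension of $K$ that they generate. Via
$u\mapsto[\pi^\flat]$ we have Frobenius-equivariant inclusions
\[
R\subset\Ainf:=W(\mathcal{O}_{\mathbb{C}_p}^\flat)\subset
\bW:=W(\mathbb{C}_p^\flat).
\]
The ring $\bW$ is a complete discrete valuation ring, flat over $R$, in which
$E$ is a unit. We treat three cases at once. Each consists of a group $G$ and
a cosimplicial ring $R^{(\bullet)}$ with a Frobenius $\varphi$ and with
$R^{(0)}=R$.
\begin{itemize}
\item[(cris)] $G=\Gal(\overline K/K)$, and $R^{(\bullet)}$ is the \v{C}ech
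nerve of the prism $(R,(E))$ in the absolute prismatic site of
$\mathcal{O}_K$ \cite{BS}.
\item[(st)] The same, in the absolute log prismatic site \cite{DL}.
\item[(fh)] $G=\Gal(\overline K/K_\infty)$, and $R^{(n)}=R$ for all $n$.
\end{itemize}
We need the following standard properties. The ring $R^{(n)}$ is flat over $R$
along each of the $n+1$ structure maps. The images of $E$ under these maps
generate the same ideal, and $R^{(n)}$ is $(p,E)$-adically complete. The
inclusion $R\subset\Ainf$ extends to a $\varphi$-equivariant map from
$R^{(\bullet)}$ to the cosimplicial ring of $\Ainf$-valued cochains of $G$.

An \emph{$F$-crystal} is a cartesian $R^{(\bullet)}$-module $M^{(\bullet)}$
with a semilinear endomorphism $\varphi$, such that $M=M^{(0)}$ is finitely
generated and $\varphi^*M\to M$ is bijective after inverting $E$. In case (fh)
this is just a Breuil--Kisin module. The descent datum gives a semilinear
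action of $G$ on $\bW\otimes_RM$, and hence an action on
$\bV(M):=(\bW\otimes_RM)^{\varphi=1}$. Since $\mathbb{C}_p^\flat$ is
algebraically closed, we have
\begin{equation}\label{lang}
\bW\otimes_{\Zp}\bV(M)=\bW\otimes_RM ,
\end{equation}
so $\bV$ is exact. By a \emph{lattice} we mean a finite free $\Zp$-module.

\begin{thm}\label{one}
The functor $\bV$ is fully faithful from the $F$-crystals that are free over
$R$ to lattices with a continuous action of $G$. Its essential image $\cL$ is
closed under finite direct sums, subobjects and torsion-free quotients. In
case {\rm(cris)} (resp.\ {\rm(st)}) it consists of the crystalline (resp.\
semistable) lattices with weights $\le0$. In these two cases, if $M$ is free
and $\bV(M)$ has weights in $[-a-h,-a]$, then
$E^{a+h}M\subseteq R\varphi(M)\subseteq E^aM$.
\end{thm}

Case (cris) is the main theorem of \cite{BS}, and case (st) is due to Du and
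Liu \cite{DL}. For case (fh) and the last assertion see
\cite[\S\S1.2--2.1]{Ki} and \cite[B.1]{Fo}. In case (fh) the objects of $\cL$
are the lattices of finite height.

\subsection{Definition and a criterion for isomorphisms}

Fix one of the three cases. From now on $G_\alpha$, $R_\alpha^{(\bullet)}$ and
$\cL_\alpha$ denote the above objects for $K_\alpha$ in this case. Let
$\cL(\Delta)$ be the category of lattices with an action of
$G_\Delta=\prod_\alpha G_\alpha$ whose restriction to each $G_\alpha$ lies in
$\cL_\alpha$.

For $n=(n_\alpha)\in\mathbb{N}^\Delta$ put
\[
\fS^{(n)}_\Delta:=\varprojlim_r\bigotimes_{\alpha\in\Delta,\,\Zp}
R_\alpha^{(n_\alpha)}/(p,E_\alpha)^r .
\]
These rings are cosimplicial in each index and carry commuting endomorphisms
$\varphi_\alpha$. The ring $\fS:=\fS_\Delta=\fS_\Delta^{(0)}$ is a finite
product of regular local rings of dimension $|\Delta|+1$, which we call its
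components. Each $\varphi_\alpha$ is flat on $\fS$ and permutes the
components. Since $\fS$ is noetherian, every structure map
$\fS\to\fS^{(n)}_\Delta$ is flat, and the base change of a finitely generated
module along it is complete \cite[Tag 0912]{St}.

An \emph{$F$-crystal over $\Delta$} is a cartesian
$\fS_\Delta^{(\bullet)}$-module $\fM^{(\bullet)}$ with commuting semilinear
endomorphisms $\varphi_\alpha$ ($\alpha\in\Delta$), such that $\fM=\fM^{(0)}$
is finitely generated and $\varphi_\alpha^*\fM\to\fM$ is bijective after
inverting $E_\alpha$. We denote it simply by $\fM$. An $\fS$-linear map
between two of them is a morphism if and only if, for each $\alpha$, it
respects $\varphi_\alpha$ and the descent datum in the direction $\alpha$. By
flatness, kernels, cokernels and double duals of $F$-crystals are again
$F$-crystals. Let $\cC(\Delta)$ be the category of $F$-crystals that are
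reflexive over $\fS$. For $|\Delta|\le1$ reflexive modules are free.

The next lemma adapts the determinant argument of \cite[2.1.9]{Ki}.

\begin{lem}\label{iso}
Let $f\colon\fM\to\fM'$ be a morphism in $\cC(\Delta)$ that is bijective at
every prime of $\fS$ minimal over $p$. Then $f$ is an isomorphism.
\end{lem}
\begin{proof}
The double duals of the top exterior powers of $\fM$ and $\fM'$ are free of
rank one. After a choice of generators, $\det f$ is an element $\delta\in\fS$
that is nonzero modulo $p$ on each component. It suffices to show that
$\delta$ is a unit, since a map of reflexive modules that is bijective in
codimension one is bijective.

The operator $\varphi_\alpha$ multiplies each of the two generators by a unit
of $\fS[1/E_\alpha]$, and $E_\alpha$ is prime on each component. Therefore
\begin{equation}\label{det}
\varphi_\alpha(\delta)=\varepsilon_\alpha E_\alpha^{m_\alpha}\delta ,
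\end{equation}
where $\varepsilon_\alpha\in\fS^\times$ and $m_\alpha$ is an integer-valued
function on the set of components. The product
$\varphi=\prod_\alpha\varphi_\alpha$ lifts the absolute Frobenius, so it
preserves each component. By \eqref{det} we have
$\varphi(\delta)=\varepsilon\prod_\alpha E_\alpha^{m'_\alpha}\delta$, where
$\varepsilon$ is a unit and $m'_\alpha$ is a rearrangement of $m_\alpha$.

Write $\ord$ for the lowest total degree of a power series. It is multiplied
by $p$ under $\varphi$, and $\ord E_\alpha=0$. Hence the constant term of
$\delta$ is nonzero on each component. Take $p$-adic valuations of the
constant terms in \eqref{det} and sum over the components. We find that the
values of $m_\alpha$ add up to $0$. Finally, the reduction $\overline\delta$
modulo $p$ satisfies $(p-1)\ord\overline\delta=\sum_\alpha e_\alpha m'_\alpha$
on each component. The left hand sides are nonnegative and add up to $0$, so
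they all vanish. Thus $\delta$ is a unit.
\end{proof}

\section{The equivalence of categories}

\subsection{The functor $\bV_\alpha$}

Fix $\alpha\in\Delta$ and write $R$, $E$, $G$, $\cL$, $\Ainf$, $\bW$ for the
objects attached to $K_\alpha$. Put
\[
\Delta':=\Delta\setminus\{\alpha\},\quad S^{(n)}:=\fS_{\Delta'}^{(n)},\quad
S:=S^{(0)},\quad I:=(E_\beta\mid\beta\in\Delta'),\quad J:=(p)+I .
\]
The ring $S/I^r$ is finite free over $\Zp$, and $S/J^r$ is finite. The ideals
generated by $J^r$ are preserved by the cosimplicial maps and by the partial
Frobenii.

Let $Q$ be an abelian group killed by a power of $p$. For $\Lambda=R^{(l)}$ or
$\Ainf$ let $\Lambda\hot Q$ be the $E$-adic completion of
$\Lambda\otimes_{\Zp}Q$, and put $\bW\hot Q:=(\Ainf\hot Q)[1/E]$. With this
notation $\fS_\Delta^{(l,n)}/J^r=R^{(l)}\hot(S^{(n)}/J^r)$.

\begin{lem}\label{compl}
The functor $\bW\hot(\cdot)$ is exact, the map $R\hot Q\to\bW\hot Q$ is
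injective, and $(\bW\hot Q)^{\varphi=1}=Q$.
\end{lem}
\begin{proof}
Exactness holds because the rings $\Ainf/E^j$ are flat over $\Zp$ and the
transition maps are onto. Write $Q$ as a direct sum of cyclic groups
$\mathbb{Z}/p^{n_i}$. Then $\bW\hot Q$ consists of the families in
$\prod_i\bW/p^{n_i}$ that, for each $j$, have almost all entries in the image
of $E^j\Ainf$. The group $R\hot Q$ has a similar description. Now
$R/p^{n}\to\bW/p^{n}$ is injective, the $\varphi$-invariants of $\bW/p^n$ are
$\mathbb{Z}/p^n$, and no nonzero invariant lies in the image of $E\Ainf$.
\end{proof}

Put $\bW_S:=\varprojlim_r\bW\otimes_{\Zp}S/J^r$. This is a finite product of
power series rings over $\bW$. It is flat over $\fS$ and faithfully flat over
$S$, and $\fS/p\to\bW_S/p$ is injective. For an $F$-crystal $\fM$ over
$\Delta$ each $\fM/J^r$ is a one-variable $F$-crystal over $R$, and we define
\[
\bV_\alpha(\fM):=\varprojlim_r\bV(\fM/J^r).
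\]

\begin{pro}\label{V}
The module $\fN=\bV_\alpha(\fM)$ is naturally an $F$-crystal over $\Delta'$ on
which $G$ acts by automorphisms, and
\begin{equation}\label{comp}
\bW_S\otimes_S\fN=\bW_S\otimes_{\fS}\fM .
\end{equation}
The functor $\bV_\alpha$ is exact. It sends $\cC(\Delta)$ to $\cC(\Delta')$,
and on $\cC(\Delta)$ it is faithful and reflects isomorphisms.
\end{pro}
\begin{proof}
The exactness of $\bV$ gives $\bV(\fM/J^{r+1})/J^r=\bV(\fM/J^r)$. So $\fN$ is
finitely generated over $S$, we have $\fN/J^r=\bV(\fM/J^r)$, and \eqref{comp}
is the limit of the identities \eqref{lang}.

Let $n\in\mathbb{N}^{\Delta'}$. Base change \eqref{comp} along any structure
map $S\to S^{(n)}$. By the exactness in Lemma \ref{compl} we obtain
\begin{equation}\label{compn}
\bigl(\bW\hot(S^{(n)}/J^r)\bigr)\otimes_{\fS_\Delta^{(0,n)}}\fM^{(0,n)}
=\bW\hot\bigl(S^{(n)}\otimes_S\fN/J^r\bigr).
\end{equation}
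The left hand side is cosimplicial in $n$. It carries the partial Frobenii,
and the descent datum in the direction $\alpha$ gives it an action of $G$. All
these structures commute. Its $\varphi_\alpha$-invariants are
$S^{(n)}\otimes_S\fN/J^r$ by Lemma \ref{compl}. In the limit over $r$ we get a
cartesian $S^{(\bullet)}$-module with operators $\varphi_\beta$
($\beta\in\Delta'$) and an action of $G$.

The following can be checked after the faithfully flat extension $S\to\bW_S$:
the bijectivity of $\varphi_\beta^*\fN[1/E_\beta]\to\fN[1/E_\beta]$, the
exactness of $\bV_\alpha$, and the reflexivity of $\fN$ when $\fM$ is
reflexive. They therefore follow from \eqref{comp} and the flatness of
$\fS\to\bW_S$. A reflexive $\fM$ embeds into $\bW_S\otimes_\fS\fM$, which
gives faithfulness. Every prime of $\fS$ minimal over $p$ lies below a prime
of $\bW_S$, so the last assertion follows from Lemma \ref{iso}.
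\end{proof}

If $M$ is a free $F$-crystal over $R$ and $\fN$ lies in $\cC(\Delta')$, then
\[
M\boxtimes\fN:=M\otimes_R\fS\otimes_S\fN
\]
lies in $\cC(\Delta)$. By construction
$\bV_\alpha(M\boxtimes\fN)=\bV(M)\otimes_{\Zp}\fN$, with $G$ acting on the
first factor.

\subsection{The functor $\bM$}

By an \emph{order} for $G$ we mean a $\Zp$-algebra $A$, not necessarily
commutative, with a homomorphism $G\to A^\times$ such that $A$ lies in $\cL$
under left multiplication. An $A$-lattice is a quotient of some $A^n$, so it
lies in $\cL$. Conversely, if $T$ is in $\cL$, then the $\Zp$-span of $G$ in
$\End_{\Zp}(T)$ is an order, because $\End_{\Zp}(T)$ is a sum of copies of $T$.

Let $A$ be an order. Make $A^\vee:=\Hom_{\Zp}(A,\Zp)$ an $A$-lattice by
$(af)(b)=f(ba)$. For $a\in A$ the formula $(\rho_af)(b)=f(ab)$ defines an
endomorphism $\rho_a$ of this $A$-lattice. By Thm.\ \ref{one} there is a free
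$F$-crystal $M_A$ over $R$ with $\bV(M_A)=A^\vee$, and each $\rho_a$ comes
from an endomorphism of $M_A$. The transposes of these make
\[
P_A:=\Hom_R(M_A,R)
\]
a left module over $R\otimes_{\Zp}A$. If $A$ acts on an object $\fN$ of
$\cC(\Delta')$, we put
\begin{align}
\bM_A(\fN)&:=\{x\in M_A\boxtimes\fN\mid(\rho_a\otimes1)x=(1\otimes a)x
\text{ for all }a\in A\}\notag\\
&\phantom{:}=\Hom_{R\otimes A}(P_A,\fS\otimes_S\fN).\label{MA}
\end{align}

\begin{lem}\label{VM}
The module $\bM_A(\fN)$ lies in $\cC(\Delta)$. The map
\[
c\colon\fN\to A^\vee\otimes_{\Zp}\fN=\Hom_{\Zp}(A,\fN),\qquad c(x)(b)=bx,
\]
is a $G$-equivariant isomorphism onto $\bV_\alpha(\bM_A(\fN))$.
\end{lem}
\begin{proof}
It suffices to let $a$ run through a basis of $A$. So $\bM_A(\fN)$ is the
kernel of a morphism between reflexive $F$-crystals, and it is reflexive. By
exactness its image under $\bV_\alpha$ consists of the maps $f\colon A\to\fN$
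with $f(ab)=af(b)$. This is the image of $c$. Equivariance is the identity
$c(gx)(b)=c(x)(bg)$.
\end{proof}

Now let $T$ be in $\cL(\Delta)$. Choose orders $A_\alpha$ for the groups
$G_\alpha$, with commuting actions on $T$ that induce the given actions. For
instance, take the spans of the $G_\alpha$. Applying the above construction
for each $\alpha$ in turn, we obtain
\begin{equation}\label{MT}
\bM(T):=\Hom_{\fS\otimes\bigotimes_\alpha A_\alpha}
\bigl(\boxtimes_{\alpha\in\Delta}P_{A_\alpha},\ \fS\otimes_{\Zp}T\bigr).
\end{equation}
This is the subcrystal of $(\boxtimes_\alpha M_{A_\alpha})\otimes_{\Zp}T$ on
which $\rho_a\otimes1=1\otimes a$ for all $\alpha$ and all $a\in A_\alpha$. In
particular it does not depend on an ordering of $\Delta$. Fix an ordering, and
let $\bV_\Delta$ be the composite of the functors $\bV_\alpha$. By
functoriality $\bV_\Delta(\fM)$ carries commuting actions of all the
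$G_\alpha$. Lemma \ref{VM} gives $\bV_\Delta(\bM(T))=T$.

\begin{thm}\label{main}
In each of the cases {\rm(cris)}, {\rm(st)} and {\rm(fh)}, the functor
$\bV_\Delta$ is an equivalence of categories from $\cC(\Delta)$ to
$\cL(\Delta)$. Consequently $\bM(T)$ does not depend on the orders $A_\alpha$,
and $\bM$ is a quasi-inverse of $\bV_\Delta$.
\end{thm}

\begin{cor}\label{BK}
For every semistable lattice $T$ with weights $\le0$ there is a unique
reflexive Breuil--Kisin module over $\fS_\Delta$ whose realization is the
restriction of $T$ to
$\prod_\alpha\Gal(\overline{K_\alpha}/K_{\alpha,\infty})$. It is the module
underlying $\bM(T)$. On crystalline lattices the resulting functor to
Breuil--Kisin modules is fully faithful.
\end{cor}
\begin{proof}
Under $\bV_\Delta$, forgetting the descent data corresponds to restricting the
action. So the first two statements follow from Thm.\ \ref{main}. For the last
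one recall that restriction to $\Gal(\overline K/K_\infty)$ is fully faithful
on crystalline representations \cite[2.1.14]{Ki}, and apply this to each
factor.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main}]
We argue in four steps.

\emph{Step 1. Reduction to one index.} We use induction on $|\Delta|$, the
case $\Delta=\emptyset$ being trivial. Let $\alpha$ be the first index. By
induction $\cC(\Delta')$ is equivalent to $\cL(\Delta')$, so its modules of
morphisms are finite free over $\Zp$. Moreover, $\cL(\Delta)$ is equivalent to
the category of objects of $\cC(\Delta')$ with an action of $G=G_\alpha$ that
is induced by an action of an order. We have to show that $\bV_\alpha$ takes
values in this category and is full. It is faithful by Prop.\ \ref{V} and
essentially surjective by Lemma \ref{VM}. Let $\fM$ be in $\cC(\Delta)$ and
put $\fN:=\bV_\alpha(\fM)$.

\emph{Step 2. The group $G$ acts on $\fN$ through an order.} The module
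$\fM/I^r$ is a one-variable $F$-crystal over $R$, and $\bV(\fM/I^r)=\fN/I^r$
by exactness. Let $M_r$ be its double dual over $R$, a free $F$-crystal. The
double dual of a finitely generated $\bW$-module is its torsion-free quotient,
so \eqref{lang} shows that
\[
\bV(M_r)=N_r:=(\fN/I^r)/\text{$p$-power torsion}.
\]
Hence $N_r$ lies in $\cL$.

The kernel of $\fN\to N_r$ is $U_r:=\fN\cap I^r\fN[1/p]$. The module $\fN$ is
torsion-free, and $I$ generates a proper ideal in each of the noetherian
domains whose product is $S[1/p]$. Krull's intersection theorem gives
$\bigcap_rU_r=0$. As $\fN$ is compact and the $U_r$ are closed, it follows
that
\begin{equation}\label{chev}
\text{for every $s$ there is an $r$ with }U_r\subseteq J^s\fN .
\end{equation}
The span $A$ of $G$ in $\End_{\cC(\Delta')}(\fN)$ is finite free over $\Zp$ by
Step 1. The annihilators of the $N_r$ in $A$ form a decreasing chain of
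saturated submodules with zero intersection, so they vanish for large $r$.
Thus $A$ embeds into $\End_{\Zp}(N_r)$, which is a sum of copies of $N_r$.
Therefore $A$ is an order.

\emph{Step 3. The map $c$ comes from a morphism $j\colon\fM\to M_A\boxtimes\fN$.}
Here $A$ may be any order with an action on $\fN$ inducing that of $G$. The
map $c_r\colon N_r\to A^\vee\otimes N_r$ is a morphism in $\cL$, where $G$
acts on the target through $A^\vee$. By Thm.\ \ref{one} it comes from a unique
morphism $j_r\colon M_r\to M_A\otimes_{\Zp}N_r$. By uniqueness the $j_r$ are
$S$-linear and compatible as $r$ varies. Using \eqref{chev} we obtain
compatible maps
\[
\fM\longrightarrow M_r\overset{j_r}{\longrightarrow}M_A\otimes_{\Zp}N_r
\longrightarrow M_A\otimes_{\Zp}\fN/J^s=(M_A\boxtimes\fN)/J^s .
\]
Their limit is an $\fS$-linear map $j$. It respects $\varphi_\alpha$ and the
descent datum in the direction $\alpha$, since it does so modulo each $J^s$.
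Under \eqref{comp} its base change to $\bW_S$ is $1\otimes c$.

It remains to see that $j$ respects the structures in the directions
$\beta\in\Delta'$. These compatibilities are identities in the modules
\[
(M_A\boxtimes\fN)^{(0,n)}/J^s=M_A\otimes_R(R\hot Q),\qquad
Q=\fN^{(n)}/J^s .
\]
Since $M_A$ is free, such a module embeds into $M_A\otimes_R(\bW\hot Q)$ by
Lemma \ref{compl}. There the identities hold by \eqref{compn}, because $c$ is
a morphism of $F$-crystals over $\Delta'$.

\emph{Step 4. Fullness.} We have $\bV_\alpha(j)=c$, and $c$ is killed by the
operators $\rho_a\otimes1-1\otimes a$. By faithfulness $j$ factors through
$\bM_A(\fN)$. By Lemma \ref{VM} the morphism $j\colon\fM\to\bM_A(\fN)$ becomes
an isomorphism under $\bV_\alpha$, so it is an isomorphism by Prop.\ \ref{V}.

Let $\fM'$ be a second object, with $\fN'$ and $j'$ defined in the same way,
and let $f\colon\fN\to\fN'$ be a $G$-equivariant morphism. Take for $A$ the
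order that Step 2 attaches to $\fM\oplus\fM'$. It is spanned by $G$, so $f$ is
$A$-linear. Then $j'^{-1}\circ\bM_A(f)\circ j$ is a morphism $\fM\to\fM'$ that
induces $f$.
\end{proof}

\begin{rems}
\begin{enumerate}
\item By \eqref{comp} the functors $\bV_\alpha$ commute with tensor products
and double duals. So $\bM(T\otimes T')$ is the double dual of
$\bM(T)\otimes_\fS\bM(T')$. In particular, twisting removes the restriction on
the weights if one allows $\varphi_\alpha$ to have a pole along $E_\alpha$.
\item By \eqref{MT} every object of $\cC(\Delta)$ is the kernel of a morphism
between sums of exterior products of one-variable crystals.
\end{enumerate}
\end{rems}

\section{The question of freeness}

\subsection{Projectivity of the module $P_A$}

In this subsection we work with one field $K$ and an order $A$. By Thm.\
\ref{main} the free $F$-crystal of an $A$-lattice $T$ is
$\bM(T)=\Hom_{R\otimes A}(P_A,R\otimes T)$. This functor is left exact. We
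call a prime $\fp$ of $R$ \emph{good} for $A$ if the functor
$T\mapsto\bM(T)_\fp$ preserves surjections of $A$-lattices.

\begin{lem}\label{good}
Every non-maximal prime of $R$ is good. The maximal ideal is good in each of
the following situations.
\begin{enumerate}
\item[(a)] $A$ is semistable with weights in an interval of length $h$, and
$eh<p-1$.
\item[(b)] $A$ is a maximal order in a semisimple $\Qp$-algebra.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T\to T'$ be onto, and let $Q$ be the cokernel of $\bM(T)\to\bM(T')$. We
have $\bW\otimes_RQ=0$ by \eqref{lang}, so $Q_{(p)}=0$. As $Q$ is a
Breuil--Kisin module, $Q[1/p]$ is free over $R[1/p]$ by
\cite[Prop.\ 4.3]{BMS}, and hence it is zero. This proves the first claim.

For (a) we use the argument behind Raynaud's bound $e<p-1$ \cite{Ra}. Put
$X:=\bM(T')/p$ and let $Y\subseteq X$ be the image of $\bM(T)$. Both are
$k[[u]]$-lattices in $X[1/u]$. We identify $\varphi^*X$ and $\varphi^*Y$ with
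their images in this space. Let $s\ge0$ be minimal with $u^sX\subseteq Y$.
Then $ps$ is the least exponent $t$ with
$u^t\varphi^*X\subseteq\varphi^*Y$. If the weights lie in $[-a-h,-a]$, then
Thm.\ \ref{one} gives
\[
u^{s+eh}\varphi^*X\subseteq u^{s+e(a+h)}X\subseteq u^{e(a+h)}Y
\subseteq\varphi^*Y .
\]
So $(p-1)s\le eh$, whence $s=0$. Thus $Q=0$ by Nakayama's lemma.

In situation (b) all $A$-lattices are projective, so $T\to T'$ splits.
\end{proof}

\begin{pro}\label{proj}
If $\fp$ is good, then $(P_A)_\fp$ is projective over
$\Lambda:=R_\fp\otimes_{\Zp}A$.
\end{pro}
\begin{proof}
Write $P:=(P_A)_\fp$. Call a finitely generated $\Lambda$-module $Y$ acyclic
if $\Ext^i_\Lambda(P,Y)=0$ for all $i\ge1$. Direct summands, extensions and
cokernels of injections of acyclic modules are acyclic. It suffices to show
that every $Y$ is acyclic.

The module $R_\fp\otimes A^\vee=\Hom_{R_\fp}(\Lambda,R_\fp)$ is acyclic,
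because $P$ and $\Lambda$ are free over $R_\fp$. For an $A$-lattice $T$ the
map $c\colon T\to A^\vee\otimes T$ is $A$-linear and split over $\Zp$, so its
cokernel is again an $A$-lattice. As $\fp$ is good, the long exact sequence
gives $\Ext^1_\Lambda(P,R_\fp\otimes T)=0$. Dimension shifting then shows that
$R_\fp\otimes T$ is acyclic. Every finitely generated $A$-module $B$ is the
cokernel of an injection of $A$-lattices, so $R_\fp\otimes B$ is acyclic too.

Let $\kappa$ be the residue field of $\fp$. Take for $B$ the image of $A$ in
the largest semisimple quotient of $A/p$ if $p\in\fp$, and of $A[1/p]$
otherwise. The module $\kappa\otimes_{\Zp}B$ equals $R_\fp\otimes B$ or its
quotient by a non-zero-divisor, so it is acyclic. Since $\Fp$ and $\Qp$ are
perfect, it is the largest semisimple quotient of $\Lambda$. Hence all simple
modules, and all modules of finite length, are acyclic.

For general $Y$ we use induction on the dimension of its support over $R_\fp$.
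We may divide by the largest submodule of finite length, and so assume that
$Y=0$ or that some $x\in\fp$ is a non-zero-divisor on $Y$. In the second case
$Y/xY$ is acyclic by induction. So $x$ acts surjectively on the finitely
generated modules $\Ext^i_\Lambda(P,Y)$ for $i\ge1$, and these vanish by
Nakayama's lemma.
\end{proof}

\subsection{The projective dimension}

The next lemma supplies the building blocks of our examples.

\begin{lem}\label{block}
Suppose that $eh\ge p-1$. There are a crystalline lattice $L$ for
$\Gal(\overline K/K)$ with weights in $[-h,0]$ and a map of Breuil--Kisin
modules $\lambda\colon\bM(L)\to R/p$ with the following properties. The image
of $\lambda$ is $u^sk[[u]]$ for some $s\ge1$, and the surjection
$\bV(\lambda)\colon L\to\Fp$ is invariant under $\Gal(\overline K/K)$.
\end{lem}
\begin{proof}
If $p=2$, take $L=\mathbb{Z}_2(-1)$. Its reduction is trivial, so
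$(\bM(L)/2)[1/u]$ is the trivial $\varphi$-module $k((u))$. Since $\varphi$
multiplies a generator of $\bM(L)$ by $E$ times a unit, the image of $\bM(L)$
in $k((u))$ is $u^ek[[u]]$.

Let $p>2$ and write $E=u^e+pw$ with $w\in R$. For $0\le a\le e$ define
$M_a:=Rx\oplus Ry$ by
\[
\varphi(x)=u^ax+y,\qquad\varphi(y)=-pwx+u^{e-a}y .
\]
The submodule $M'_a:=Rpx\oplus Ry$ is stable under $\varphi$, and on both
modules the determinant of $\varphi$ is $E$. By \cite[2.2.7]{Ki} both come
from $p$-divisible groups, and so from crystalline lattices with weights in
$[-1,0]$. By \cite[2.1.14]{Ki} the inclusion $\bV(M'_a)\subset\bV(M_a)$ is
equivariant for $\Gal(\overline K/K)$. The quotient $M_a/M_a'$ is $k[[u]]x$
with $\varphi(x)=u^ax$.

Write $p-1=a_1+\dots+a_h$ with $0\le a_i\le e$, and put
$L:=\bigotimes_i\bV(M_{a_i})$. Its Breuil--Kisin module $\bigotimes_iM_{a_i}$
maps onto $\bigotimes_iM_{a_i}/M'_{a_i}$. This quotient is isomorphic to
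$uk[[u]]\subset R/p$, because $\varphi(u)=u^{p-1}\cdot u$. The corresponding
quotient of $L$ is a character $\Gal(\overline K/K)\to\Fp^\times$ that is
trivial on $\Gal(\overline K/K_\infty)$. It is trivial, as the finite
subextensions of $K_\infty/K$ have $p$-power degree.
\end{proof}

\begin{thm}\label{pdim}
Let $h_\alpha\ge0$ be integers, and put
$\Sigma:=\{\alpha\in\Delta\mid e_\alpha h_\alpha\ge p-1\}$.
\begin{enumerate}
\item[(i)] In the cases {\rm(cris)} and {\rm(st)}, let $T$ be in $\cL(\Delta)$,
and suppose that the weights of each $T|_{G_\alpha}$ lie in an interval of
length $h_\alpha$. For a prime $\fq$ of $\fS$ let $m(\fq)$ be the number of
$\alpha\in\Sigma$ with $(p,u_\alpha)\subseteq\fq$. Then
\[
\pd\bM(T)_\fq\le\max(m(\fq)-1,0).
\]
In particular $\pd\bM(T)\le\max(|\Sigma|-1,0)$.
\item[(ii)] There is a crystalline lattice $T$ such that each $T|_{G_\alpha}$
has weights in $[-h_\alpha,0]$ and $\pd\bM(T)=\max(|\Sigma|-1,0)$.
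\end{enumerate}
\end{thm}
\begin{proof}
(i) We use induction on $|\Delta|$. If $m(\fq)=|\Delta|$, the bound holds for
every reflexive module by the Auslander--Buchsbaum formula, as $\fS$ is
regular of dimension $|\Delta|+1$. Otherwise choose $\alpha$ with
$\alpha\notin\Sigma$ or $(p,u_\alpha)\not\subseteq\fq$, and let $A$ be the
span of $G_\alpha$ in $\End_{\Zp}(T)$. The prime $\fq\cap R_\alpha$ is good
for $A$ by Lemma \ref{good}. By \eqref{MT} we have $\bM(T)=\bM_A(\fN)$ with
$\fN=\bM(T|_{G_{\Delta'}})$. Now \eqref{MA} and Prop.\ \ref{proj} show that
$\bM(T)_\fq$ is a direct summand of a sum of copies of
$(\fS\otimes_S\fN)_\fq$. As $\fS$ is flat over $S$, we get
$\pd\bM(T)_\fq\le\pd\fN_{\fq\cap S}$. The claim follows, since
$m(\fq\cap S)=m(\fq)$.

(ii) We may assume $m:=|\Sigma|\ge2$. For $\alpha\in\Sigma$ let $L_\alpha$,
$\lambda_\alpha$ and $s_\alpha$ be given by Lemma \ref{block}. Let $G_\Delta$
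act on $L_\alpha$ through $G_\alpha$, and put
\[
T:=\Ker\Bigl(\bigoplus_{\alpha\in\Sigma}L_\alpha\to\Fp\Bigr),\qquad
\fM:=\Ker\Bigl(\bigoplus_{\alpha\in\Sigma}\fS\otimes_{R_\alpha}\bM(L_\alpha)
\to\fS/p\Bigr).
\]
The two maps are the sums of the $\bV(\lambda_\alpha)$ and of the
$\lambda_\alpha$. The lattice $T$ is crystalline with the required weights.
The second map has a free source, and its image is the ideal
$\mathfrak{a}=(u_\alpha^{s_\alpha}\mid\alpha\in\Sigma)$ of $\fS/p$. All
associated primes of $\mathfrak{a}$ in $\fS$ have height one, so $\fM$ is
reflexive. Thus $\fM$ lies in $\cC(\Delta)$ in case (fh). By the exactness of
$\bV_\Delta$ its realization is the restriction of $T$. Hence
$\fM\cong\bM(T)$ as a module, by Cor.\ \ref{BK}.

The elements $p$ and $u_\alpha^{s_\alpha}$ form a regular sequence, so
$(\fS/p)/\mathfrak{a}$ has projective dimension $m+1$ over $\fS$. Since
$\pd\fS/p=1$, we get $\pd\mathfrak{a}=m$, and therefore $\pd\fM=m-1$.
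\end{proof}

\begin{rem}
For $K=\Qp$ one may take $L=\Zp(1-p)$ in Lemma \ref{block}, with $s=1$. For
two such factors we obtain the example from the introduction. Its module is
the submodule of $\fS x\oplus\fS y$ generated by $px$, $py$ and $u_2x-u_1y$,
which has rank two and needs three generators.
\end{rem}

\subsection{Freeness up to isogeny}

\begin{thm}\label{isogeny}
For every $T_0$ in $\cL(\Delta)$ there is a $G_\Delta$-stable lattice $T$ in
$V:=T_0[1/p]$ such that $\bM(T)$ is free over $\fS$.
\end{thm}
\begin{proof}
The rank of $\bM(T)$ is constant by \eqref{comp}, so it is enough to make
$\bM(T)$ projective. Suppose first that $V$ is irreducible. Then
$V|_{G_\alpha}$ is semisimple, since its socle is $G_\Delta$-stable. So the
$\Qp$-span of $G_\alpha$ in $\End(V)$ is a semisimple algebra. Choose in it a
maximal order $A_\alpha$ that contains the image of $G_\alpha$. These orders
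commute, so some lattice $T$ is stable under all of them. Each $P_{A_\alpha}$
is projective by Lemma \ref{good}(b) and Prop.\ \ref{proj}. Hence \eqref{MT}
exhibits $\bM(T)$ as a direct summand of a free module.

In general choose an exact sequence $0\to V'\to V\to V''\to0$ with nonzero
ends. By induction on the dimension, $V'$ and $V''$ contain lattices $T'$ and
$T''$ with free modules. After scaling them we may assume
$T'\supseteq T_0\cap V'$ and that $T''$ lies in the image of $T_0$. The
preimage $T_1$ of $T''$ in $T_0+T'$ is then an extension of $T''$ by $T'$.

Let $A_\alpha$ be the span of $G_\alpha$ in $\End(T_1)$. The modules
$P_{A_\alpha}[1/p]$ are projective by Lemma \ref{good} and Prop.\ \ref{proj}.
So \eqref{MT} shows that
\[
0\to\bM(T')\to\bM(T_1)\to\bM(T'')
\]
is exact and that the image of the last map contains $p^t\bM(T'')$ for some
$t$. Let $T$ be the preimage of $p^tT''$ in $T_1$. By left exactness $\bM(T)$
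is the preimage of $p^t\bM(T'')$ in $\bM(T_1)$. It is therefore an extension
of $p^t\bM(T'')$ by $\bM(T')$, and so it is free.
\end{proof}

\begin{rems}
\begin{enumerate}
\item By Theorems \ref{main} and \ref{isogeny}, crystalline (resp.\
semistable) $\Qp$-representations of $G_\Delta$ with weights $\le0$ are
equivalent to free $F$-crystals over $\Delta$ up to isogeny. So the literal
analogue of the theorem of Bhatt and Scholze does hold rationally.
\item One may ask for a version of Thm.\ \ref{main} for crystalline local
systems on a product of smooth formal schemes. We do not prove this. Our
construction of $\bV_\alpha$ uses the finiteness of the rings $S/J^r$, which
fails there.
\end{enumerate}
\end{rems}

\end{document}
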